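\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\hspace*{\fill}$\diamond$\par\vspace{2mm}}
\newcommand{\rc}{\mathit{rc}}
\newcommand{\rvc}{\mathit{rvc}}
\newcommand{\trc}{\mathit{trc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Rainbow connection and diameter\\in definable classes of graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The diameter of a graph is a trivial lower bound on its rainbow
  connection number. We prove that in every class of bridgeless graphs
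  definable in monadic second-order logic, the maxima of the two
  parameters over graphs with at most $n$ vertices differ by
  $o(n)$. Thus every linear bound on the diameter, under any
  combination of fixed conditions on connectivity, degrees,
  colourability or excluded subgraphs and minors, holds asymptotically
  for the rainbow connection number. For 2-connected graphs, we prove
  the corresponding statements for the vertex and total versions. In
  particular, the three maxima for $k$-connected graphs are asymptotic
  to $n/k$, $n/k$ and $2n/k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{rainbow connection number} $\rc(G)$ of a connected graph
$G$, defined by Chartrand et al.~\cite{CJMZ}, is the smallest number
of colours that can be assigned to the edges so that any two vertices
are the ends of a path whose edges have distinct colours. If we colour
the vertices instead, and ask for distinct colours on the internal
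vertices of the path, we get the \emph{rainbow vertex-connection
  number} $\rvc(G)$ of Krivelevich and Yuster~\cite{KY}. Colouring
both, and asking for distinct colours on all edges and internal
vertices, gives the \emph{total rainbow connection number}
$\trc(G)$~\cite{LMS}. Clearly,
\begin{equation}\label{eq:trivial}
  \rc(G)\geq\diam G,\qquad \rvc(G)\geq\diam G-1,\qquad
  \trc(G)\geq 2\diam G-1.
\end{equation}

For an individual graph, the diameter can be a poor estimate.
Basavaraju et al.~\cite{BCRR} constructed graphs of any prescribed
connectivity for which $\rc(G)$ is quadratic in $\diam G$. However,
when one maximises over all $n$-vertex graphs with a given property,
the diameter has repeatedly turned out to give the right answer. For
minimum degree $\delta$, Chandran et al.~\cite{CDRV} proved that
$\rc(G)\leq 3n/(\delta+1)+3$. For 2-connected graphs, Caro et
al.~\cite{CLRTY} obtained the bound $n/2+O(\sqrt n)$. It was sharpened
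to $\lceil n/2\rceil$ by Ekstein et al.~\cite{E} and by Li et
al.~\cite{LLCMR}, and the same bound holds for $\rvc(G)$~\cite{LL}.
These results match the largest possible diameter up to an additive
constant.

Each of them needed its own colouring argument, and higher
connectivity proved more difficult. The largest diameter of a
$k$-connected graph is $n/k+O(1)$. Following a question of Broersma,
Ekstein et al.~\cite{E} asked whether such graphs satisfy
$\rc(G)\leq n/k+C(k)$. The best published general bound that we know
of exceeds this by a factor of two:

\begin{theorem}[\cite{LLCMR}]\label{t:old}
  For every $\eps>0$, a $k$-connected graph $G$ with $n$ vertices has
  $\rc(G)\leq(2+\eps)n/k+23/\eps^2$.
\end{theorem}

We show that the agreement with the diameter is a general law. Our
result concerns classes of \emph{finite index}, defined in
Section~\ref{sec:layers}. By a theorem of Courcelle~\cite{C} (see
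also~\cite{B}), they include all classes definable in monadic
second-order logic with quantification over sets of vertices and
edges. One may therefore impose any finite combination of the
following conditions, among many others: a fixed bound on the
connectivity, edge-connectivity, degrees, girth or chromatic number;
the absence of a fixed subgraph, induced subgraph or minor; planarity;
hamiltonicity. For a graph parameter $f$, let $f(\CC,n)$ be the
maximum of $f$ over the members of $\CC$ with at most $n$ vertices.

\begin{theorem}\label{t:main}
  Let $\CC$ be a nonempty class of connected graphs which has finite
  index. Then the limit $\alpha=\lim_{n\to\infty}\diam(\CC,n)/n$
  exists, and the following holds.
  \begin{enumerate}[\quad(i)]
  \item If all graphs in $\CC$ are bridgeless, then
    \begin{equation*}
      \rc(\CC,n)=\alpha n+o(n).
    \end{equation*}
    If moreover $\alpha>0$, then $\rc(\CC,n)\leq\alpha n+O(n^{4/5})$.
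  \item If all graphs in $\CC$ are 2-connected, then
    \begin{equation*}
      \rvc(\CC,n)=\alpha n+o(n)\quad\text{and}\quad
      \trc(\CC,n)=2\alpha n+o(n).
    \end{equation*}
  \end{enumerate}
\end{theorem}

The error terms depend on $\CC$. We derive the theorem from a bound
for individual graphs. Let $k>0$ and $c\geq1$ be real numbers. A
connected graph $G$ has \emph{$(k,c)$-growth} if
\begin{equation*}
  \bigl|\{v: 1\leq\dist(v,S)\leq h\}\bigr|\geq k(h-c)
\end{equation*}
whenever $S$ is a nonempty set of vertices and some vertex has
distance $h$ from $S$.

\begin{theorem}\label{t:growth}
  Let $G$ be a graph with $n$ vertices and $(k,c)$-growth.
  \begin{enumerate}[\quad(i)]
  \item If $G$ is bridgeless, then, with an absolute implied constant,
    \begin{equation*}
      \rc(G)\leq \frac nk+O\Bigl(\Bigl(\frac{cn}k\Bigr)^{4/5}+c^4\Bigr).
    \end{equation*}
  \item If $G$ is 2-connected and $k,c$ are fixed, then
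    $\rvc(G)\leq n/k+o(n)$ and $\trc(G)\leq 2n/k+o(n)$.
  \end{enumerate}
\end{theorem}

Since $k$-connected graphs have $(k,1)$-growth, this removes the
factor of two from Theorem~\ref{t:old}. It answers the question
from~\cite{E} asymptotically; we do not obtain the constant error term
requested there.

Theorems~\ref{t:main} and~\ref{t:growth} are proved in
Section~\ref{sec:proofs}. The argument has three parts. A pumping
lemma turns a diameter bound for a class into a growth condition for
each of its members (Section~\ref{sec:layers}). The growth condition
yields a sparse subgraph which is close to every vertex
(Section~\ref{sec:skeleton}). This subgraph is coloured along its
ears, and the colouring is extended to the whole graph
(Section~\ref{sec:extending}). Applications and limitations are
discussed in Section~\ref{sec:classes}.

We use the following conventions. Graphs are finite and simple unless
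called multigraphs, and classes are closed under isomorphism.
Distances and balls are always taken in the graph $G$. A
\emph{geodesic} is a shortest path between its ends. A subgraph is
\emph{$R$-dominating} if every vertex of $G$ is within distance $R$ of
it. For a connected graph $H$, we write $e(H)$, $b(H)$ and
$\lambda(H)$ for the numbers of its edges, bridges and vertices of
degree one, and we set
\begin{equation*}
  \nu(H)=e(H)-|V(H)|+1,\qquad w(H)=\frac{e(H)+b(H)}2.
\end{equation*}
Thus $w(H)$ counts a bridge as one and any other edge as one half. A
colour is \emph{private} if it is used only once. Proofs of claims end
with $\diamond$.


\section{A lemma on layers}
\label{sec:layers}

A \emph{$q$-boundaried graph} is a graph in which $q$ distinct
vertices, forming the \emph{boundary}, are labelled $1,\dots,q$. For
two such graphs $X$ and $Z$, the graph $X\oplus Z$ arises from their
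disjoint union by identifying vertices with equal labels and
suppressing parallel edges. Given a class $\CC$, write $X\sim X'$ if
for every $q$-boundaried graph $Z$,
\begin{equation*}
  X\oplus Z\in\CC\iff X'\oplus Z\in\CC.
\end{equation*}
The class has \emph{finite index} if for each $q$, the relation $\sim$
has finitely many equivalence classes.

The next proof is a pumping argument of the kind familiar from
automata theory. Repetition of distance layers has been used before in
diameter problems, for instance by Cambie and Jooken~\cite{CJ}.

\begin{lemma}\label{l:layers}
  Let $\CC$ be a class of connected graphs which has finite index, and
  let $k>0$. If $\liminf_{n\to\infty}\diam(\CC,n)/n\leq 1/k$, then
  there is a constant $c$ such that every graph in $\CC$ has
  $(k,c)$-growth.
\end{lemma}
\begin{proof}
  Let $c\geq1$ be an upper bound on the total number of equivalence
  classes with boundary size at most $k$. Take $G\in\CC$ and a
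  nonempty set $S\subseteq V(G)$. Let $L_i$ be the set of vertices at
  distance $i$ from $S$, and suppose that $L_h\neq\emptyset$. Call an
  index $i\in\{1,\dots,h\}$ \emph{narrow} if $|L_i|\leq k$. For narrow
  $i$, let $G_i$ be the subgraph induced by $L_0\cup\dots\cup L_i$,
  with boundary $L_i$ labelled in some fixed way.

  \begin{claim}\label{cl:pump}
    If $i<j$ are narrow and $G_i\sim G_j$, then the number
    $\Delta=|L_{i+1}|+\dots+|L_j|$ is at least $k(j-i)$.
  \end{claim}
  \begin{claimproof}
    Let $M$ be the subgraph induced by $L_i\cup\dots\cup L_j$. For an
    $|L_i|$-boundaried graph $X$, form $X\circ M$ by gluing a copy of
    $M$ to $X$ along $L_i$ and taking the copy of $L_j$ as the new
    boundary. Gluing is associative, so $X\sim X'$ implies
    $X\circ M\sim X'\circ M$.

    Set $X_1=G_j$ and $X_{p+1}=X_p\circ M$. As
    $G_i\circ M=G_j\sim G_i$, induction gives $X_p\sim G_j$ for all
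    $p$. Let $Z$ be the subgraph induced by $L_j$ and all later
    layers, with boundary $L_j$. Then $G_j\oplus Z=G$, and hence
    $X_p\oplus Z\in\CC$. This graph has $|V(G)|+(p-1)\Delta$
    vertices. They are arranged in more than $p(j-i)$ nonempty layers,
    and every edge lies within a layer or joins consecutive layers.
    Its diameter is therefore at least $p(j-i)$. Letting $p$ grow, we
    obtain
    \begin{equation*}
      \frac{j-i}\Delta\leq\liminf_{n\to\infty}\frac{\diam(\CC,n)}n
      \leq\frac1k,
    \end{equation*}
    as required.
  \end{claimproof}

  We scan the indices starting from $i=1$. If $i$ is not narrow, we
  count $L_i$ and move to $i+1$. If $i$ is narrow, let $j\geq i$ be
  the last narrow index with $G_j\sim G_i$. We skip $L_i$, count
  $L_{i+1},\dots,L_j$ and move to $j+1$. At most one layer is skipped
  for each equivalence class, so at least $h-c$ layers are counted. By
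  Claim~\ref{cl:pump}, they contain at least $k(h-c)$ vertices.
\end{proof}


\section{A sparse dominating subgraph}
\label{sec:skeleton}

This section contains the main step. By packing disjoint balls along
geodesics, as in the proof of Theorem~\ref{t:old}, one finds a tree
with about $2n/k$ edges or fewer which is close to every vertex. To
gain the factor of two, we add paths which put as much of this tree as
possible on cycles. The added paths are paid for by further disjoint
balls. The parts of the tree that remain bridges run through separating
regions of $G$, and these regions contain twice as many vertices as
the balls guarantee.

\begin{proposition}\label{p:skeleton}
  Let $G$ be a graph with $n$ vertices and $(k,c)$-growth, let
  $m=n/k$, and let $r\geq4c$ be an integer. Then $G$ has a connected
  $r^2$-dominating subgraph $H$ with
  \begin{equation*}
    w(H)\leq m+O(cm/r)\qquad\text{and}\qquad
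    \nu(H)+\lambda(H)=O(m/r),
  \end{equation*}
  where the implied constants are absolute.
\end{proposition}
\begin{proof}
  Put $d=2r+1$. Let $T_0$ consist of one vertex. As long as some
  vertex $x_i$ has distance more than $r^2$ from $T_{i-1}$, take a
  shortest path $P_i$ from $x_i$ to $T_{i-1}$ and set
  $T_i=T_{i-1}\cup P_i$. The end of $P_i$ in $T_{i-1}$ is its
  \emph{foot}. The process stops with an $r^2$-dominating tree
  $T=T_t$. If $t=0$, we take $H=T$, so assume that $t\geq1$.

  The balls of radius $\lfloor r^2/2\rfloor$ around $x_1,\dots,x_t$
  are disjoint, and each has at least
  $k(\lfloor r^2/2\rfloor-c)\geq kr^2/4$ vertices. Hence
  \begin{equation}\label{eq:t}
    t\leq 4m/r^2.
  \end{equation}
  Since $\diam G>r^2\geq2r$, the growth condition also shows that
  every ball of radius $r$ has at least $k(r-c)$ vertices.

  On each $P_i$, select the vertices at distance $d,2d,3d,\dots$ from
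  the foot, and let $Y_1$ be the set of all selected vertices. Those
  on $P_i$ have distance at least $d$ from each other and from
  $T_{i-1}$. Thus any two vertices of $Y_1$ have distance at least
  $d$, and
  \begin{equation}\label{eq:T}
    e(T)\leq d|Y_1|+dt.
  \end{equation}
  Cutting the paths $P_i$ at the feet of later paths, we partition
  $E(T)$ into at most $2t$ geodesics, called \emph{threads}. An
  internal vertex of a thread has degree two in $T$ and lies on no
  other thread.

  Let $N$ be the set of vertices within distance $2r$ of $T$. We
  partition $V(G)$ into \emph{pieces}: each vertex of $N$ forms a
  piece by itself, and each component of $G-N$ is a piece. An
  \emph{anchor} of a piece is a vertex of $T$ within distance $d$ of
  it. Every piece has an anchor. We will use the following property:
  \begin{itemize}
  \item[$(*)$] if $u$ and $v$ are adjacent and lie in different
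    pieces, then these pieces have a common anchor which is within
    distance $d$ of both $u$ and $v$.
  \end{itemize}
  Indeed, one of $u,v$ is in $N$, and a vertex of $T$ nearest to it
  will do.

  Consider a thread $Q=q_0q_1\dots q_\ell$. Let $A$ and $B$ be the
  components of $T-E(Q)$ containing $q_0$ and $q_\ell$, respectively.
  With respect to $Q$, a piece is \emph{left} if it has an anchor in
  $A$, \emph{right} if it has an anchor in $B$, and \emph{inner} if
  all its anchors are internal vertices of $Q$. Note that $\{q_0\}$ is
  left, $\{q_\ell\}$ is right, and a piece is inner for at most one
  thread.

  A \emph{link} is a piece together with two of its anchors (possibly
  equal), called the \emph{ends} of the link. We choose one or two
  links for $Q$, and define a subpath of $Q$ called its
  \emph{stretch}.
  \begin{itemize}
  \item If some piece is both left and right, we choose a link with
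    one end in $A$ and the other in $B$. The stretch is empty.
  \item Otherwise, let $a$ be the largest index such that $q_a$ is an
    anchor of a left piece, and let $b$ be the smallest index such
    that $q_b$ is an anchor of a right piece. We choose a link from
    $A$ to $q_a$ and a link from $q_b$ to $B$. The stretch is
    $q_a\dots q_b$ if $a<b$, and it is empty if $a\geq b$.
  \end{itemize}
  Each edge of $Q$ outside the stretch lies on the path of $T$ between
  the ends of a chosen link. Let $\sigma_Q$ be the number of edges of
  the stretch, and let $\sigma=\sum_Q\sigma_Q$.

  At most $4t$ links are chosen altogether. The piece of a link chosen
  for $Q$ is not inner for $Q$. Nor is it inner for another thread,
  since it has an anchor on $Q$ or anchors in both $A$ and $B$.

  \begin{claim}\label{cl:links}
    There are a set $Y_2$ contained in the pieces of the chosen links,
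    a forest $F\subseteq G-V(T)$ and a set $E_0\subseteq E(G)$ such
    that:
    \begin{enumerate}[\quad(a)]
    \item the vertices of $Y_2$ have distance at least $d$ from each
      other and from $T$,
    \item $F$ has at most $d|Y_2|$ edges, and $|E_0|\leq32dt$,
    \item the ends of each chosen link are joined by a path with all
      edges in $E(F)\cup E_0$.
    \end{enumerate}
  \end{claim}
  \begin{claimproof}
    Join both ends of each chosen link to its piece by paths of length
    at most $d$, and put their edges in $E_0$. This takes at most
    $8dt$ edges and ensures (c) for links whose piece is a vertex of
    $N$. Let $L$ be the union of the pieces of the other chosen links,
    and let $Z$ be the set of vertices at which the paths for these
    links reach their pieces. Then $|Z|\leq8t$, each piece in $L$
    meets $Z$, and $\dist(L,T)\geq d$.

    Starting with $Y_2$ and $F$ empty, we perform the following steps
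    for as long as either applies (the distance from the empty set is
    infinite):
    \begin{itemize}
    \item if some $y\in L$ has distance exactly $d$ from $Y_2$, add
      $y$ to $Y_2$, and add to $F$ a shortest path from $y$ to $F$,
    \item if some $z\in Z$ has distance more than $d$ from $Y_2$, add
      $z$ to $Y_2$, and add it to $F$ as an isolated vertex.
    \end{itemize}
    At all times, $Y_2\subseteq V(F)$ and every vertex of $F$ is
    within distance $2r$ of $Y_2$. Consequently, $F$ is a forest
    disjoint from $T$, with at most $d|Y_2|$ edges and at most $|Z|$
    components. Property (a) is clear. When the process stops, all
    vertices of $Z$ have distance less than $d$ from $Y_2$, and no
    vertex of $L$ has distance exactly $d$ from it. As pieces are
    connected, every vertex of $L$ is within distance $2r$ of $Y_2$.

    Join each vertex of $Z$ to a nearest vertex of $Y_2$ by a
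    geodesic, adding at most $8dt$ edges to $E_0$. Finally, set
    $F'=F$. While two vertices of $Y_2$ at distance at most $2d$ lie
    in different components of $F'$, add a geodesic between them to
    $F'$ and put its edges in $E_0$. Each such step reduces the number
    of components, so at most $16dt$ edges are added. If $u,v\in L$
    are equal or adjacent, then vertices of $Y_2$ nearest to $u$ and
    to $v$ have distance at most $4r+1<2d$, so they are now in one
    component of $F'$. Applying this along a path in a piece, we
    obtain (c).
  \end{claimproof}

  Let $H$ be the union of $T$ and one path as in (c) for each chosen
  link. It is connected and $r^2$-dominating. Since $T\cup F$ is a
  forest, $\nu(H)\leq|E_0|$. Also,
  $\lambda(H)\leq\lambda(T)\leq t+1$. By~\eqref{eq:t}, these
  quantities are $O(m/r)$.

  An edge of $H$ outside $T$ lies on a path with both ends in $T$, so
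  it is not a bridge. An edge of $T$ which is neither in a stretch nor
  in $E_0$ separates the ends of some chosen link in $T$ and is
  avoided by the path for that link, so it is not a bridge either.
  Therefore $b(H)\leq\sigma+|E_0|$. Writing $Y=Y_1\cup Y_2$ and
  using~\eqref{eq:T} and (b), we get
  \begin{equation}\label{eq:cost}
    w(H)\leq\frac d2|Y|+\frac\sigma2+O(dt).
  \end{equation}

  It remains to compare this with $m$. For $y\in Y$, let $D_y$ be the
  ball of radius $r$ around $y$. These balls are pairwise disjoint.

  \begin{claim}\label{cl:region}
    For each thread $Q$, there is a set $W_Q$, contained in the pieces
    which are inner for $Q$, that has at least $k(\sigma_Q-4d)$
    vertices and meets at most $\sigma_Q/d$ of the balls $D_y$.
  \end{claim}
  \begin{claimproof}
    If $\sigma_Q\leq4d$, take $W_Q=\emptyset$. Otherwise no piece is
    both left and right, and $\sigma_Q=b-a$. Put $a'=a+d$ and
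    $b'=b-d$, and define
    \begin{equation*}
      \varphi(v)=
      \begin{cases}
        a' & \text{if the piece of $v$ is left,}\\
        b' & \text{if the piece of $v$ is right,}\\
        \min\{b',\max\{a',\dist(q_0,v)\}\} &
        \text{if the piece of $v$ is inner.}
      \end{cases}
    \end{equation*}
    We check that $|\varphi(u)-\varphi(v)|\leq1$ for every edge $uv$.
    This is clear if the pieces of $u$ and $v$ are of the same kind.
    If they are not, the common anchor from $(*)$ lies in neither $A$
    nor $B$, so it is an internal vertex $q_j$ of $Q$. One piece
    cannot be left and the other right, as this would give $j\leq a$
    and $j\geq b$. We may thus assume that the piece of $u$ is inner.
    Since $Q$ is a geodesic, $|\dist(q_0,u)-j|\leq d$. If the piece of
    $v$ is left, then $j\leq a$, so $\varphi(u)=a'=\varphi(v)$. If it
    is right, then $j\geq b$, so $\varphi(u)=b'=\varphi(v)$.

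    Now let
    \begin{equation*}
      S=\{v:\varphi(v)\leq a'+r\},\qquad
      W_Q=\{v:a'+r<\varphi(v)<b'-r\},
    \end{equation*}
    and put $h=b'-a'-d=\sigma_Q-3d$. We have $q_0\in S$ and
    $\dist(q_\ell,S)\geq b'-a'-r>h$. Every vertex $v$ with
    $1\leq\dist(v,S)\leq h$ belongs to $W_Q$. The growth condition
    gives $|W_Q|\geq k(h-c)\geq k(\sigma_Q-4d)$. By the definition of
    $\varphi$, all vertices of $W_Q$ lie in inner pieces.

    Suppose that $D_y$ meets $W_Q$. Then $a'<\varphi(y)<b'$, so the
    piece of $y$ is inner. It is therefore not the piece of a chosen
    link, whence $y\in Y_1$. As $y$ is an anchor of its own piece, we
    have $y=q_j$ with $a'<j<b'$. The indices of such vertices differ
    by at least $d$, so there are at most
    $(b'-a')/d+1\leq\sigma_Q/d$ of them.
  \end{claimproof}

  The sets $W_Q$ are pairwise disjoint. Counting their vertices and
  those of the balls which avoid them, and dividing by $k$, we find
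  \begin{equation}\label{eq:volume}
    m\geq\sigma-8dt+\Bigl(|Y|-\frac\sigma d\Bigr)(r-c)
    \geq\frac\sigma2+(r-c)|Y|-8dt.
  \end{equation}
  Since $d/2=(r-c)+(c+\frac12)$, inequalities~\eqref{eq:cost}
  and~\eqref{eq:volume} yield
  \begin{equation*}
    w(H)\leq m+\bigl(c+\tfrac12\bigr)|Y|+O(dt).
  \end{equation*}
  The disjointness of the balls gives $|Y|\leq m/(r-c)\leq2m/r$, and
  $dt=O(m/r)$ by~\eqref{eq:t}. The proposition follows.
\end{proof}


\section{Colourings and their extensions}
\label{sec:extending}

In this section, a \emph{colouring} assigns colours to both edges and
vertices, from two disjoint palettes. Call a colouring of $H$
\emph{good} if every vertex colour is used at most twice, and any two
vertices are joined by a path on which no colour is repeated, except
that its two ends may have the same colour. We call such a path good
as well. Giving a vertex a new private colour keeps a good colouring
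good.

The condition on vertex colours comes from Li and Liu~\cite{LL}. The
periodic colouring of ears in the next lemma is standard;
see~\cite{CLRTY,E}.

\begin{lemma}\label{l:ears}
  Every connected graph $H$ has a good colouring with at most
  $w(H)+3\nu(H)+\lambda(H)+1$ colours in each palette.
\end{lemma}
\begin{proof}
  We can build $H$ from a single vertex by repeatedly adding either a
  bridge of $H$ leading to a new vertex, or an \emph{ear}
  $v_0v_1\dots v_\ell$. Here $v_0$ and $v_\ell$ are old vertices,
  possibly equal, while the other vertices and all edges are new.
  There are exactly $\nu(H)$ ears, and they contain all edges that are
  not bridges.

  The initial vertex, the bridges and the vertices added with bridges
  get private colours. For an ear of length $\ell$, take
  $h=\lceil\ell/2\rceil$ new colours in each palette, indexed modulo
  $h$. Give index $i$ to the edge $v_{i-1}v_i$ and, if $i<\ell$, to
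  the vertex $v_i$. So far, each palette has at most
  $w(H)+\nu(H)/2+1$ colours. Finally, give private colours to all
  vertices of degree at least three. Their number is at most
  $\lambda(H)+2\nu(H)$, because $\sum_v(\deg v-2)=2\nu(H)-2$. Now
  every vertex at which a bridge or an ear was attached has a private
  colour, and no colour is used more than twice.

  We find good paths by induction along the construction. The addition
  of a bridge causes no difficulty, so consider an ear. To join a new
  vertex to an old one, follow the ear to its nearer end, using at
  most $h$ consecutive indices of each palette, and continue along an
  old good path. To join new vertices $v_i$ and $v_j$ with
  $0<j-i\leq h$, use the part of the ear between them. If $j-i>h$, use
  $v_i\dots v_0$, an old good path from $v_0$ to $v_\ell$, and
  $v_\ell\dots v_j$. The first of these parts uses indices in
  $\{1,\dots,i\}$ and the last one in $\{j-h,\dots,h\}$, so no colour
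  is repeated.
\end{proof}

To extend an edge-colouring, we use the following result. It is
obtained by applying~\cite[Lemma~3]{BCRR} $R$ times.

\begin{lemma}[\cite{BCRR}]\label{l:radius}
  If $G$ is a connected bridgeless graph and $H$ is a connected
  $R$-dominating subgraph of $G$, then $\rc(G)\leq\rc(H)+R(R+2)$.
\end{lemma}

For vertex colours we need a different argument. We give each vertex
two short routes to $H$, or to a slightly larger subgraph, and colour
these routes at random.

\begin{lemma}\label{l:random}
  For every positive integer $R$ and every $\eps>0$, the following
  holds when $n$ is sufficiently large. Let $G$ be a 2-connected graph
  with $n$ vertices. Suppose that a connected $R$-dominating subgraph
  $H$ has a good colouring with at most $p$ colours in each palette.
  Then $\rvc(G)\leq p+\eps n$ and $\trc(G)\leq2(p+\eps n)$.
\end{lemma}
\begin{proof}
  Fix an integer $s\geq2(R+3)/\eps$ and assume that $n\geq s$. For
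  each vertex outside $H$, choose as its parent a neighbour which is
  closer to $H$. This defines a spanning forest with root set $V(H)$
  and depth at most $R$. A vertex is \emph{heavy} if it has at least
  $s$ descendants, including itself, and \emph{light} otherwise. There
  are at most $(R+1)n/s$ heavy vertices, and the parent of a heavy
  vertex is heavy.

  Form $H^+$ by adding to $H$ the heavy vertices outside $H$ and the
  edges to their parents. Give private colours to these edges and to
  all heavy vertices. The resulting colouring of $H^+$ is good. By the
  \emph{elements} of a path we mean its edges and internal vertices.

  \begin{claim}\label{cl:fans}
    Each vertex $x\notin V(H^+)$ is joined to $H^+$ by two paths
    $P^x_1$, $P^x_2$ which have no common element, no element in
    $H^+$, and at most $6s$ elements in total. If they have the same
    end in $H^+$, then this end is heavy.
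  \end{claim}
  \begin{claimproof}
    Form a multigraph from $G$ by adding a vertex $o$, identifying all
    heavy vertices with $o$, deleting loops, and joining $o$ to each
    light vertex of $H$. The forest and the new edges give a spanning
    tree $T^*$ rooted at $o$. Each component of $T^*-o$ has fewer than
    $s$ vertices; let $U$ be the one containing $x$.

    Either $H$ has at least two vertices, or its only vertex is heavy.
    In both cases, the 2-connectedness of $G$ provides two paths from
    $x$ to $o$ with no common element. Stop them at their first
    vertices $z_1,z_2$ outside $U$. Let $K$ be the union of these two
    segments and the paths of $T^*$ from $x$, $z_1$ and $z_2$ to $o$.
    Then $K$ has at most $3s$ vertices.

    No single edge, and no single vertex other than $x$ and $o$,
    separates $x$ from $o$ in $K$. Indeed, a vertex of $U$ or an edge
    with an end in $U$ is avoided by one of the two routes through
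    $z_1$ and $z_2$. Any other vertex or edge is avoided by the path
    of $T^*$ from $x$ to $o$. By Menger's theorem, $K$ contains two
    paths from $x$ to $o$ with no common element. Stop each at its
    first vertex that is $o$ or a light vertex of $H$. The
    corresponding paths of $G$ are as required.
  \end{claimproof}

  Let $u^x_i$ be the end of $P^x_i$ in $H^+$, and let $\Phi_x$ be the
  set of elements of $P^x_1$ and $P^x_2$. Give a private colour to
  each vertex which belongs to $\{u^x_1,u^x_2\}$ for at least $s$
  vertices $x$. This takes at most $2n/s$ colours.

  Put $M=\lceil n^{2/3}\rceil$ and add $M$ new numbered colours to
  each palette. Every edge and vertex of $G$ outside $H^+$
  independently receives a uniformly random number from
  $\{1,\dots,M\}$, and the corresponding colour. Afterwards, whenever
  two elements of some $\Phi_x$ have the same number, both are
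  recoloured with private colours. The expected number of recoloured
  elements is at most $n\theta$, where
  \begin{equation*}
    \theta=(6s)^2/M=O(n^{-2/3}).
  \end{equation*}
  Hence, with probability $1-o(1)$, there are at most $\sqrt n$ of
  them. In that case, for large $n$, the size of each palette is at
  most
  \begin{equation*}
    p+(R+3)n/s+M+\sqrt n\leq p+\eps n.
  \end{equation*}

  Consider distinct vertices $x,y\notin V(H^+)$ and a pair
  $(i,j)\in\{1,2\}^2$. We say that $(i,j)$ has an \emph{end conflict}
  if $u^x_i$ and $u^y_j$ are distinct and have the same colour. It has
  a \emph{path conflict} if there are distinct elements $f$ of $P^x_i$
  and $g$ of $P^y_j$ with the same colour.

  \begin{claim}\label{cl:conflicts}
    With probability $1-o(1)$, for all distinct $x,y\notin V(H^+)$
    some pair $(i,j)$ has no conflict.
  \end{claim}
  \begin{claimproof}
    If $f,g$ witness a path conflict, then neither was recoloured.
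    Thus $f$ is the only element of $\Phi_x$ with their common number,
    and $g$ is the only such element of $\Phi_y$. It follows that
    witnesses for different pairs $(i,j)$ are disjoint. By the union
    bound, any $h$ specified pairs $(i,j)$ all have path conflicts
    with probability at most $\theta^h$.

    End conflicts do not depend on the random choices. Each vertex
    colour of $H^+$ is used at most twice, and if $u^y_1=u^y_2$, then
    this vertex has a private colour. So for each $i$, at most one
    pair $(i,j)$ has an end conflict. Moreover, a vertex without a
    private colour belongs to $\{u^y_1,u^y_2\}$ for fewer than $s$
    vertices $y$. Hence each $x$ has an end conflict with at most $2s$
    vertices $y$. The probability that all four pairs have a conflict
    for some $x$ and $y$ is therefore at most
    $n^2\theta^4+2sn\theta^2=O(n^{-1/3})$.
  \end{claimproof}

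  Fix a colouring which satisfies the bound on the palettes and the
  conclusion of Claim~\ref{cl:conflicts}. We show that any two
  vertices $x,y$ are joined by a path whose elements have distinct
  colours. If both are in $H^+$, take a good path. If only $y$ is in
  $H^+$, take $P^x_1$ followed by a good path from $u^x_1$ to $y$; the
  colour of $y$ is irrelevant. If neither is in $H^+$, choose $(i,j)$
  without a conflict and join $P^x_i$ to $P^y_j$ by a good path in
  $H^+$. In the union of these three paths, the edges and the vertices
  other than $x,y$ all have distinct colours, so any path from $x$ to
  $y$ in the union is suitable. Both inequalities follow.
\end{proof}


\section{Proofs of Theorems~\ref{t:main} and~\ref{t:growth}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
  Put $m=n/k$. By Proposition~\ref{p:skeleton} and Lemma~\ref{l:ears},
  for each integer $r\geq4c$ there is a connected $r^2$-dominating
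  subgraph of $G$ which has a good colouring with at most $m+O(cm/r)$
  colours in each palette, plus one.

  If $G$ is bridgeless, Lemma~\ref{l:radius} gives
  $\rc(G)\leq m+O(cm/r+r^4)$. Taking $r=\lceil4c+(cm)^{1/5}\rceil$
  proves (i).

  For (ii), let $\eps>0$. Choose $r$, depending only on $k$, $c$ and
  $\eps$, so that the term $O(cm/r)$ is at most $\eps n$. For large
  $n$, Lemma~\ref{l:random} with $R=r^2$ gives
  $\rvc(G)\leq m+2\eps n+1$ and $\trc(G)\leq2(m+2\eps n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $\alpha=\liminf_{n\to\infty}\diam(\CC,n)/n$, and take any
  positive $\beta\geq\alpha$. By Lemma~\ref{l:layers}, there is a
  constant $c$ such that all members of $\CC$ have
  $(1/\beta,c)$-growth. Applying the growth condition to one end of a
  longest geodesic, we see that $\diam(\CC,n)\leq\beta n+c$. As
  $\beta$ can be arbitrarily close to $\alpha$, the limit exists.

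  The lower bounds in (i) and (ii) now follow
  from~\eqref{eq:trivial}. The upper bounds follow from
  Theorem~\ref{t:growth} with $k=1/\beta$: we take $\beta=\alpha$ if
  $\alpha>0$, and let $\beta$ tend to zero otherwise.
\end{proof}


\section{Particular classes}
\label{sec:classes}

We first return to connectivity. If some vertex has distance $h$ from
a set $S$, then each of the first $h-1$ distance layers around $S$
separates the graph. So $k$-connected graphs have $(k,1)$-growth, and
Theorem~\ref{t:growth} applies.

\begin{corollary}\label{c:conn}
  If $k\geq2$ and $G$ is a $k$-connected graph with $n$ vertices, then
  \begin{equation*}
    \rc(G)\leq\frac nk+O\Bigl(\Bigl(\frac nk\Bigr)^{4/5}\Bigr)
  \end{equation*}
  with an absolute implied constant. For fixed $k$, we also have
  $\rvc(G)\leq n/k+o(n)$ and $\trc(G)\leq2n/k+o(n)$.
\end{corollary}

All three leading terms are optimal, in view of~\eqref{eq:trivial} and
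the $k$-connected graphs of diameter $(n-2)/k+1$ described
in~\cite{E}.

Other diameter bounds can be inserted directly into
Theorem~\ref{t:main}. The next corollary uses the bounds of Erd\H os
et al.~\cite{EPPT} for (a) and (b), of Czabarka et al.~\cite{CDS} for
(c), and of Cambie and Jooken~\cite{CJ} for (d). In each case, the
cited result states that $\diam G\leq\beta n+O(1)$.

\begin{corollary}\label{c:degree}
  Fix $\delta\geq2$, and let $G$ be a connected bridgeless graph with
  $n$ vertices and minimum degree at least $\delta$. Then
  $\rc(G)\leq\beta n+O(n^{4/5})$, where
  \begin{enumerate}[\quad(a)]
  \item $\beta=2/\delta$ if $G$ is triangle-free,
  \item $\beta=5/(\delta^2-2\lfloor\delta/2\rfloor+1)$ if $G$ contains
    no 4-cycle,
  \item $\beta=5/(2\delta)$ if $G$ is 4-colourable,
  \item $\beta=4/7$ if $\delta=4$ and $G$ is $K_4$-free.
  \end{enumerate}
  If $G$ is 2-connected, then also $\rvc(G)\leq\beta n+o(n)$ and
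  $\trc(G)\leq2\beta n+o(n)$.
\end{corollary}

For example, the coefficient in (a) is optimal for every
$\delta\geq4$. To see this, replace the vertices of a long path by
independent sets whose sizes repeat the pattern
$\lfloor\delta/2\rfloor,\lfloor\delta/2\rfloor,
\lceil\delta/2\rceil,\lceil\delta/2\rceil$. Enlarge the second and the
second last set to size $\delta$, and join consecutive sets
completely.

Neither hypothesis of Theorem~\ref{t:main}(i) can be omitted. Stars
form a class of finite index with bounded diameter and $\rc(G)=n-1$.
To see the role of finite index, we vary a construction
from~\cite{BCRR}. Fix $t\geq2$ and take $t$ paths of length $p$ with
one common end. Call these paths \emph{legs}, and join the ends of
each of their edges by a new path of length $t^2$. The resulting graph
$G_p$ is bridgeless, has $t^3p+1$ vertices, and has diameter at most
$2p+t^2$.

Take an edge-colouring that witnesses $\rc(G_p)=N$, and let $S_i$ be
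the set of colours on the $i$-th leg. A path without repeated colours
between the tips of legs $i$ and $j$ uses at most $|S_i\cup S_j|$
edges of these legs and at most $N/t^2$ of the added paths. Hence
$|S_i\cup S_j|\geq2p-N/t^2$. Since all the sets have size at most $p$,
it follows that $|S_i|\geq p-N/t^2$ and $|S_i\cap S_j|\leq N/t^2$.
Consequently,
\begin{equation*}
  N\geq\Bigl|\bigcup_i S_i\Bigr|
  \geq tp-\binom{t+1}2\frac N{t^2}\geq tp-N,
\end{equation*}
so $\rc(G_p)\geq tp/2$. In the class $\{G_p:p\geq1\}$, both parameters
are thus linear in the number of vertices, but their ratio is at least
$t/4-o(1)$.

Our method leaves the size of the error term open. The following
question extends the one in~\cite{E}.

\begin{problem}
  Let $\CC$ be a class of connected bridgeless graphs which has finite
  index and satisfies $\alpha>0$. Does some constant $C=C(\CC)$ ensure
  that $\rc(\CC,n)\leq\alpha n+C$ for all $n$?
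\end{problem}

\end{document}
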